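\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of negative correlation for the random-cluster model\\
below one on high-degree regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Zhang proved that, on $d$-regular graphs with a two-scale
edge-isoperimetric property, two edges at distance $o(d/\log d)$ are strictly
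negatively correlated under the random-cluster measure, for fixed $p$, large $d$,
and all $q\in[0,1)$ at once. Their proof is a cluster expansion for a signed
polymer model.

We give a short, self-contained proof of the full theorem, together with the
leading asymptotics of the covariance. Two independent samples are exchanged on
a random set grown from one of the two edges. The exchange cancels every
outcome in which this set misses the other edge. If the set is a shortest path,
its contribution is a product of $2\times2$ determinants and is negative. A union
bound disposes of all larger sets.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The random-cluster model of Fortuin and Kasteleyn \cite{FK,Grimmett} reweights
bond percolation by a factor $q$ for each cluster. When $q\geq1$, the FKG
inequality makes any two edges nonnegatively correlated. When $q<1$ the opposite
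sign is expected, but this is known only in special cases.

Let $G=(V,E)$ be a finite connected graph; loops and parallel edges are allowed
in this definition. The \emph{clusters} of a set $\omega\subseteq E$ of open edges
are the components of $(V,\omega)$, and $k(\omega)$ is their number. For
$p\in(0,1)$ and $q\geq0$, put
\begin{equation}\label{eq:measure}
\mu_{G,p,q}(\omega):=\frac{1}{Z_G}\,p^{|\omega|}(1-p)^{|E|-|\omega|}q^{k(\omega)-1},
\end{equation}
where $0^0=1$ and $Z_G>0$ makes the total mass one. For $q>0$ this is the usual
random-cluster measure. For $q=0$ it is percolation conditioned on connectivity.

\subsection{Pairwise negative correlation}

Write $X_g$ for the indicator that the edge $g$ is open and $V(g)$ for the set of
its endpoints. The distance $\dist_G(e,f)$ between two edges is the graph distance
between $V(e)$ and $V(f)$. The pairwise negative correlation conjecture asserts that
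\[
\Cov_{\mu_{G,p,q}}(X_e,X_f)\leq0\qquad(e\neq f,\ q<1)
\]
on every finite graph.

\subsection{Earlier work and current status}

The conjecture and its analogues for forests and connected subgraphs go back to
Kahn \cite{Kahn}, Pemantle \cite{Pemantle}, and Grimmett and Winkler \cite{GW}.
It holds on series--parallel graphs \cite{Wagner}. On general graphs, the work of
Br\"and\'en and Huh \cite{BH} bounds the probability that two edges are both open
by twice the product of the marginals, and Tang and Zhang \cite{TZbounds} have
lowered this factor.

More is known on complete graphs. Uniform forests were treated by Stark
\cite{Stark} for large order and by Gupta \cite{Gupta} for every order. Tang and
Zhang \cite{TZcomplete} treated uniform connected subgraphs for large order.
\c{C}i\c{c}eksiz and Ravichandran \cite{CR} proved the conjecture on every
complete graph for $p\geq1/2$.

The subject of this paper is the theorem of Tang and Zhang \cite{TZ} on regular
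graphs of high degree. To our knowledge, their proof is the only earlier one. It
represents four constrained partition functions as polymer gases with signed
activities and expands their logarithms using Ueltschi's theorem \cite{Ueltschi}.
Convergence rests on a count of connected sets due to Carlson, Davies, Fraiman,
Kolla, Potukuchi, and Yap \cite{Carlson}. Large polymers, configurations with no
giant cluster, and Ursell coefficients each need estimates of their own.

\subsection{The isoperimetric condition and the main theorem}

Let $G_n=(V_n,E_n)$ be finite connected simple $d_n$-regular graphs, let $r_n\geq0$
be integers, and fix $h>0$. Assume that
\begin{equation}\label{eq:scales}
d_n\to\infty,\qquad r_n\log d_n=o(d_n),
\qquad\text{and set}\quad L_n:=\Bigl\lceil\frac{16}{h}(r_n+2)\Bigr\rceil .
\end{equation}
Write $\partial S$ for the set of edges with exactly one endpoint in $S$. The
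two-scale condition of \cite{TZ} is that, for all large $n$,
\begin{equation}\label{eq:iso}
|\partial S|\geq h\bigl(|S|+d_n\min\{|S|,L_n\}\bigr)
\qquad\text{whenever }S\subseteq V_n,\ 1\leq|S|\leq|V_n|/2 .
\end{equation}
Examples, which include expanders, hypercubes, and random regular graphs, are
verified in \cite[Section~6]{TZ}.

\begin{theorem}[{Tang and Zhang \cite[Theorem~1.2]{TZ}}]\label{thm:main}
Fix $p\in(0,1)$ and assume \eqref{eq:scales} and \eqref{eq:iso}. There is $n_0$
such that
\[
\Cov_{\mu_{G_n,p,q}}(X_e,X_f)<0
\]
for all $n\geq n_0$, all $q\in[0,1)$, and all distinct $e,f\in E_n$ with
$\dist_{G_n}(e,f)\leq r_n$.
\end{theorem}

Our proof also recovers the asymptotics found in \cite{TZ}. Let
$\ell=\dist_{G_n}(e,f)$, let $\nu\geq1$ be the number of paths of length $\ell$
from $V(f)$ to $V(e)$, and put $s=1-p$ and $\kappa=p(p+qs)/s^2$. We show that
\begin{equation}\label{eq:asymptotic}
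\Cov_{\mu_{G_n,p,q}}(X_e,X_f)=-(1-q)\,p^2\,\nu\,s^{d_n(\ell+1)}\kappa^\ell\,(1+\delta),
\qquad |\delta|\leq s^{d_n}d_n^{\,CL_n},
\end{equation}
where $C$ depends only on $p$ and $h$. The bound on $\delta$ tends to zero.

\subsection{Two copies and the proof strategy}

We work with two independent samples of the measure itself. Call a vertex set
\emph{sealed} if, in both samples, the vertices around it belong to the giant
cluster without the help of edges that touch the set. Inside a sealed set the
two samples are independent with the same wired law, so they can be exchanged.

There is a smallest sealed set $K$ around $f$, and exchanging the samples inside
$K$ does not change $K$. Hence the outcomes in which $K$ misses $e$ contribute
nothing to the covariance. Each vertex of $K$ has its edges to the outside closed
in one of the samples, at a cost of about $s^{d_n}$. The cheapest way for $K$ to
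reach $e$ is therefore along a shortest path, and on a wired path the covariance
can be computed exactly.

Exchanging two samples on a random region is the idea of van den Berg's
disagreement argument \cite{vdB}; see also \cite{vdBM} and
\cite[Section~7]{GHM}. The observation that shortest paths give the leading term
is due to Tang and Zhang. Our Proposition~\ref{prop:path} is a transfer-matrix
form of their path calculation, and the edge count in Lemma~\ref{lem:sum} is a
cruder form of theirs \cite[Section~5]{TZ}. Lemma~\ref{lem:count} is a version of
\cite[Theorem~3]{Carlson}, for which we give a short direct proof. What we add is
the smallest sealed set, which yields the exact cancellation with no expansion.
The argument uses none of the cited results.

\subsection{Notation and organization}

We drop the index $n$ and write $N=|V|$, $\mu=\mu_{G,p,q}$, and $\tau=1-q$. Fix
$q\in[0,1)$ and distinct edges $e,f$ at distance $\ell\leq r$. A vertex set is
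\emph{connected} if it induces a connected subgraph of $G$.

Condition \eqref{eq:iso} for a single vertex gives $h<1$, and \eqref{eq:scales}
gives $L\log d=o(d)$. Since $N>d$, for large $n$ we have
\begin{equation}\label{eq:range}
\ell+2\leq hL\leq L\leq d/6<N/6 .
\end{equation}
The symbol $d^{O(L)}$ stands for a factor at most $d^{CL}$ with $C=C(p,h)$. Thus
$s^dd^{O(L)}\to0$. Throughout, $n$ exceeds a threshold that does not depend on
$q$, $e$, or $f$.

Section~\ref{sec:sealed} constructs the set $K$, and Section~\ref{sec:estimates}
shows that it is rarely too large. Section~\ref{sec:cancel} contains the
cancellation and the path calculation. Section~\ref{sec:proof} combines them.

\section{Conditional measures and sealed sets}\label{sec:sealed}

\subsection{Conditioning on all edges but one}

Let $B$ be the event that the endpoints of $f$ are not joined in
$\omega\setminus\{f\}$, and put
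\[
\gamma:=\frac{p}{p+qs}-p=\frac{ps\tau}{p+qs},\qquad\text{so that}\quad0<\gamma\leq\tau .
\]

\begin{lemma}\label{lem:one-edge}
Under the measure \eqref{eq:measure} on any finite connected multigraph:
\begin{enumerate}
\item[(i)] any $m$ given edges are all closed with probability at most $s^m$;
\item[(ii)] $\Cov(X_e,X_f)=\gamma\Cov(X_e,\one_B)$ for distinct edges $e,f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Opening $f$ lowers $k$ by one on $B$ and leaves it unchanged otherwise. So, given
all other edges, $f$ is open with probability $p+\gamma\one_B$. This holds almost
surely also when $q=0$, and it gives (ii). It also shows that every edge is closed
with conditional probability at most $s$, which gives (i).
\end{proof}

\subsection{Sealed sets}

From now on $\omega$ and $\omega'$ are independent samples of $\mu$, called the
two \emph{copies}, with joint law $\PP$. A cluster is \emph{giant} if it has more
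than $N/2$ vertices. A configuration has at most one giant cluster.

For $S\subseteq V$ define
\begin{align*}
F(S)&:=\{f\}\cup\{\text{edges with an endpoint in }S\},\\
R(S)&:=\{\text{endpoints of edges in }F(S)\}\setminus S .
\end{align*}
Thus $R(\varnothing)=V(f)$, and if $S$ meets $V(f)$ then $R(S)$ is the set of
outside neighbors of $S$. Note that
\begin{equation}\label{eq:monotone}
T\subseteq S\quad\Longrightarrow\quad F(T)\subseteq F(S)
\ \text{ and }\ R(T)\subseteq S\cup R(S).
\end{equation}
A configuration $\eta$ \emph{seals} $S$ if every vertex of $R(S)$ lies in a giant
cluster of $\eta\setminus F(S)$. We call $S$ \emph{sealed} if both copies seal it.
This event belongs to the $\sigma$-field $\cF_S$ generated by the states, in both
copies, of the edges outside $F(S)$.

For $S\neq V$, let $G_S$ be the multigraph with edge set $F(S)$ obtained by merging
$V\setminus S$ into one vertex $\rho$. Write $\mu_S=\mu_{G_S,p,q}$.

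\begin{lemma}[Wiring]\label{lem:wiring}
Let $S\neq V$. Given $\cF_S$, on the event that $S$ is sealed, the restrictions
$\omega\cap F(S)$ and $\omega'\cap F(S)$ are independent with law $\mu_S$.
Moreover, $B$ occurs for a copy exactly when it occurs for its restriction in $G_S$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ seals $S$, and let $j\geq1$ be the number of components of
$(V\setminus S,\omega\setminus F(S))$. All of $R(S)$ lies in one of them, so edges
of $F(S)$ cannot merge two of them. Hence $\omega$ has exactly $j$ clusters meeting
$V\setminus S$. Its other clusters are those of $\omega\cap F(S)$ in $G_S$ that
avoid $\rho$. If $k_S$ counts all clusters in $G_S$, then
$q^{k(\omega)-1}=q^{j-1}q^{k_S-1}$, also for $q=0$. The conditioning fixes $j$, so
the conditional law is $\mu_S$. The same applies to the independent copy $\omega'$.

The claim about $B$ holds because $V(f)\subseteq S\cup R(S)$ and the vertices of
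$R(S)$ are joined to one another without using $F(S)$.
\end{proof}

\subsection{The smallest sealed set}

Start with $K_0=\varnothing$. If $K_{i-1}$ is not sealed, choose by a fixed rule a
vertex $u\in R(K_{i-1})$ and a copy $\eta\in\{\omega,\omega'\}$ such that the
cluster $A_i$ of $u$ in $\eta\setminus F(K_{i-1})$ is not giant. Put
$K_i=K_{i-1}\cup A_i$. The set $A_i$ is disjoint from $K_{i-1}$, whose vertices are
isolated in $\eta\setminus F(K_{i-1})$. Since $V$ is sealed, the process stops at a
sealed set, which we call $K$.

\begin{lemma}\label{lem:growth}
\leavevmode
\begin{enumerate}
\item[(i)] Each $K_i$ with $i\geq1$ is connected and meets $V(f)$.
\item[(ii)] Every edge other than $f$ from $A_i$ to $V\setminus K_i$ is closed in
the copy used at step $i$.
\item[(iii)] $K$ is contained in every sealed set.
\end{enumerate}
\end{lemma}

\begin{proof}
The chosen vertex $u$ lies in $V(f)$ at the first step and is adjacent to $K_{i-1}$
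at later steps. This gives (i). An edge as in (ii) is not in $F(K_{i-1})$ and leaves
the cluster $A_i$, so it is closed.

For (iii), let $S$ be sealed and suppose that $K_{i-1}\subseteq S$. By
\eqref{eq:monotone}, every vertex of $R(S)$ lies in a giant cluster of
$\eta\setminus F(K_{i-1})$, so $A_i$ avoids $R(S)$. But $A_i$ is connected and
contains $u\in S\cup R(S)$. Hence $A_i\subseteq S$, and induction finishes the proof.
\end{proof}

\section{Boundary estimates and exceptional events}\label{sec:estimates}

\subsection{Counting connected sets}

As in Karger's bound on the number of small cuts \cite{Karger}, which is also used
in \cite{Carlson}, we count sets by showing that a random procedure produces each
of them with probability that is not too small. The random ordering is the one in
the standard proof of the Caro--Wei bound \cite{AS}.

\begin{lemma}\label{lem:count}
Let $u$ be a vertex of a finite simple $d$-regular graph with $d\geq2$, and let
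$t>0$. At most $d^{8t/d}$ connected sets $S\ni u$ satisfy $|S|+|\partial S|\leq t$.
\end{lemma}

\begin{proof}
Order the vertices uniformly at random. Let each vertex point to the earliest among
itself and its neighbors; each of these $d+1$ targets is equally likely. Let $H_0$
be the set of edges along which some vertex points. Form $H$ from $H_0$ by flipping
the membership of each edge of the graph independently with probability
$\varepsilon=d^{-2}$.

Fix $S$ as in the statement. The mean of $|H_0\cap\partial S|$ is at most
$2|\partial S|/(d+1)$. In each component of the subgraph of $H_0$ induced on $S$,
the earliest vertex points to itself or out of $S$. So the mean number of these
components is at most $(|S|+|\partial S|)/(d+1)$. Since $S$ is connected, we can
link the components by adding fewer edges than there are components. Thus some $Y$
flips, determined by the ordering and with $\EE Y\leq3t/d$, link these components
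and delete $H_0\cap\partial S$.

If these are the only flips among the at most $dt$ edges touching $S$, then $S$ is
the component of $u$ in $H$. By Jensen's inequality and
$(1-\varepsilon)^{1/\varepsilon}\geq1/4\geq\varepsilon$, this has probability at least
\[
\EE\bigl[\varepsilon^{Y}\bigr](1-\varepsilon)^{dt}
\geq\varepsilon^{3t/d}\,\varepsilon^{t/d}=d^{-8t/d}.
\]
The events that $S$ is the component of $u$ are disjoint for different $S$.
\end{proof}

\subsection{Geodesics and oversized sets}

Suppose that a connected set $S$ meets both $V(f)$ and $V(e)$. A shortest path from
$V(f)$ to $V(e)$ inside $S$ is induced and has at least $\ell+1$ vertices, so
$|S|\geq\ell+1$. If $|S|=\ell+1$, we call $S$ a \emph{geodesic}. A geodesic induces
a path $v_0,\ldots,v_\ell$ that meets $V(f)$ only at $v_0$ and $V(e)$ only at
$v_\ell$. There are $\nu$ geodesics.

A connected set $S$ meeting $V(f)$ is \emph{oversized} if either $|S|>L$, or $S$
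meets $V(e)$ and $|S|\geq\ell+2$. Let $\cS$ be the family of oversized sets with at
most $2N/3$ vertices.

\begin{lemma}\label{lem:sum}
We have $\displaystyle\sum_{S\in\cS}s^{|\partial S|}\leq s^{d(\ell+2)}d^{O(L)}$.
\end{lemma}

\begin{proof}
We first show that every $S\in\cS$ satisfies
\[
|\partial S|\geq b_0:=d(\ell+2)-4L .
\]
If $|S|>L$, then also $|V\setminus S|\geq N/3>L$. Applying \eqref{eq:iso} to the
smaller side gives $|\partial S|\geq hdL\geq d(\ell+2)$. Otherwise $S$ meets $V(e)$
and $|S|=\ell+1+t\leq L$ with $t\geq1$. Then $S$ contains an induced path on
$\ell+1$ vertices, and each of its other $t$ vertices has at most $L$ neighbors in
$S$. So $S$ spans at most $\ell+tL$ edges, and
\[
|\partial S|\geq d(\ell+1)-2\ell+t(d-2L)\geq b_0 .
\]

The smaller of $S$ and $V\setminus S$ has at least $|S|/2$ vertices, so
\eqref{eq:iso} also gives $|S|\leq2|\partial S|/h$. Put $c=8(1+2/h)$. By
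Lemma~\ref{lem:count}, applied at the two endpoints of $f$, at most $2d^{cb/d}$
members of $\cS$ have $|\partial S|=b$. For large $d$ we have
$sd^{c/d}\leq\sqrt s$, and so the sum is at most
\[
2\sum_{b\geq b_0}\bigl(sd^{c/d}\bigr)^b
\leq\frac{2}{1-\sqrt s}\,s^{d(\ell+2)-4L}\,d^{c(\ell+2)}
\leq s^{d(\ell+2)}d^{O(L)} .\qedhere
\]
\end{proof}

\begin{lemma}[Exceptional events]\label{lem:exceptional}
For every geodesic $P$,
\[
\PP(K\text{ is oversized})\leq s^{d(\ell+2)}d^{O(L)},
\qquad
\PP(P\text{ is not sealed})\leq s^{d}d^{O(L)} .
\]
\end{lemma}

\begin{proof}
Suppose that $K$ is oversized. Let $S=K_j$ be the first oversized set in the growth
process, and let $T=K_{j-1}$. Then $|T|\leq L$ and $|S|\leq L+N/2\leq2N/3$, so
$S\in\cS$. Label each vertex of $S$ by the copy used when it was added. By
Lemma~\ref{lem:growth}(ii), every edge of $\partial S\setminus\{f\}$ is closed in
the copy that labels its endpoint in $S$. For a fixed set $S$ and a fixed labeling,
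this has probability at most $s^{|\partial S|-1}$, by Lemma~\ref{lem:one-edge}(i)
and the independence of the copies.

The labeling is constant on $S\setminus T$, so it is determined by $T$ and at most
$L+1$ binary choices. The set $T$ is empty, or else it is connected, meets $V(f)$,
and has $|T|+|\partial T|\leq2dL$. Lemma~\ref{lem:count} leaves at most $1+2d^{16L}$
choices for it. Hence each $S$ has at most $d^{O(L)}$ possible labelings, and
Lemma~\ref{lem:sum} gives the first bound.

Suppose now that $P$ is not sealed. For one of the copies $\eta$, some vertex of
$R(P)$ has a cluster $A$ in $\eta\setminus F(P)$ that is not giant. Then
$S=P\cup A$ belongs to $\cS$, and all edges of $\partial S\setminus F(P)$ are closed
in $\eta$. Since $|F(P)|\leq d(\ell+1)$, the probability in question is at most
$2\sum_{S\in\cS}s^{|\partial S|-d(\ell+1)}$. Apply Lemma~\ref{lem:sum} again.
\end{proof}

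\section{Cancellation and the contribution of a shortest path}\label{sec:cancel}

\subsection{Exchanging the two copies}

Define
\[
\Phi:=X_e(\omega)\bigl(\one_B(\omega)-\one_B(\omega')\bigr).
\]
Then $|\Phi|\leq1$, and Lemma~\ref{lem:one-edge}(ii) gives
\begin{equation}\label{eq:two-copies}
\Cov_\mu(X_e,X_f)=\gamma\,\EE\Phi .
\end{equation}

\begin{lemma}[Cancellation]\label{lem:cancel}
If $|S|\leq N/2$ and $S\cap V(e)=\varnothing$, then
$\EE\bigl[\Phi\one_{\{K=S\}}\mid\cF_S\bigr]=0$.
\end{lemma}

\begin{proof}
Condition on $\cF_S$. We may assume that $S$ is sealed, since otherwise $K\neq S$.
By Lemma~\ref{lem:wiring}, exchanging $\omega\cap F(S)$ with $\omega'\cap F(S)$
preserves the conditional law and exchanges $\one_B(\omega)$ with $\one_B(\omega')$.
It does not affect $X_e(\omega)$, because $e\notin F(S)$. So it reverses the sign of
$\Phi$, and it remains to show that it preserves the event $\{K=S\}$.

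By Lemma~\ref{lem:growth}(iii), $K=S$ exactly when no proper subset $T$ of $S$ is
sealed. Consider a copy $\eta$ and the clusters of $\eta\setminus F(T)$. By
\eqref{eq:monotone}, a cluster that meets $R(S)$ is giant, and
$R(T)\setminus S\subseteq R(S)$. A cluster that meets $S$ but not $R(S)$ lies inside
$S$, so it is not giant. Therefore $\eta$ seals $T$ if and only if every vertex of
$R(T)\cap S$ is joined to $\rho$ in $G_S$ by open edges of $F(S)\setminus F(T)$.
This criterion involves only $\eta\cap F(S)$ and is the same for both copies. Hence
the exchange does not change which subsets of $S$ are sealed.
\end{proof}

\subsection{The covariance on a wired path}

\begin{proposition}\label{prop:path}
For every geodesic $P$,
\[
\Cov_{\mu_P}(X_e,X_f)=-\frac{\tau p^2s^{d(\ell+1)}\kappa^\ell}{Z_{G_P}^2},
\qquad\text{and}\qquad
1-(\ell+1)s^{d-2}\leq Z_{G_P}\leq1 .
\]
\end{proposition}

\begin{proof}
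The graph $G_P$ consists of the path $v_0,\ldots,v_\ell$ and $m=d(\ell+1)-2\ell$
\emph{spokes} joining the path to $\rho$. The edge $f$ is a spoke at $v_0$, and $e$
is a spoke at $v_\ell$. The number $Z_{G_P}$ is the mean of $q^{k-1}$ under
independent percolation. Each $v_i$ has at least $d-2$ spokes, and $k=1$ if every
$v_i$ has an open spoke. This gives the bounds on $Z_{G_P}$.

Fix the states of $e$ and $f$. Examine the edges in this order: $f$, the other
spokes at $v_0$, the edge $v_0v_1$, the spokes at $v_1$, and so on, with $e$ last.
Give a partial configuration a factor $p$ or $s$ for each open or closed edge other
than $e,f$, and a factor $q$ for each cluster left behind that avoids $\rho$. Let
$x$ and $y$ be the total weights of the partial configurations in which the current
vertex is, respectively is not, joined to $\rho$.

After $f$, the vector $(x,y)$ is $(1,0)$ if $f$ is open and $(0,1)$ if it is closed.
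A spoke other than $e,f$ sends $(x,y)$ to $(x+py,\,sy)$. An open path edge passes the
current status to the next vertex. A closed one leaves the next vertex unattached,
and it leaves a cluster behind if the current vertex is not joined to $\rho$. So a
path edge sends $(x,y)$ to $(px,\,py+s(x+qy))$. These two maps have matrices
\[
\begin{pmatrix}1&p\\0&s\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}p&0\\s&p+qs\end{pmatrix}.
\]
At the end, the total weight is $x+y$ if $e$ is open and $x+qy$ if it is closed.

Let $W_{ij}$ be this total when $X_e=i$ and $X_f=j$. We have shown that
\[
\begin{pmatrix}W_{11}&W_{10}\\W_{01}&W_{00}\end{pmatrix}
=\begin{pmatrix}1&1\\1&q\end{pmatrix}M,
\]
where $M$ is a product of $m-2$ matrices of the first kind and $\ell$ of the second.
The covariance of two indicators is the determinant of their joint probability
table. Restoring the factors $p$ and $s$ of the edges $e,f$, we get
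\[
\Cov_{\mu_P}(X_e,X_f)
=\frac{p^2s^2}{Z_{G_P}^2}\,(W_{11}W_{00}-W_{10}W_{01})
=\frac{p^2s^2}{Z_{G_P}^2}\,(q-1)\,s^{m-2}\bigl(p(p+qs)\bigr)^\ell ,
\]
which is the stated formula.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{eq:asymptotic}]
By Lemma~\ref{lem:growth}(i), there are three mutually exclusive possibilities: $K$
is oversized, $K$ is a geodesic, or $K$ has at most $L$ vertices and misses $V(e)$.
The last contributes nothing to $\EE\Phi$, by Lemma~\ref{lem:cancel}. Thus
\begin{equation}\label{eq:split}
\EE\Phi=\sum_{P\text{ geodesic}}\EE[\Phi;\,K=P]+\EE[\Phi;\,K\text{ is oversized}].
\end{equation}

Fix a geodesic $P$. By Lemma~\ref{lem:growth}(iii), $K\subseteq P$ whenever $P$ is
sealed. If $K$ equals a proper subset $S$ of $P$, then $S$ misses $V(e)$, since it is
too small to connect $V(f)$ to $V(e)$. The event that $P$ is sealed belongs to
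$\cF_P\subseteq\cF_S$, so Lemma~\ref{lem:cancel} gives
$\EE[\Phi;\,K=S,\ P\text{ is sealed}]=0$ for each such $S$. Since $K$ itself is always
sealed, it follows that
\[
\EE[\Phi;\,K=P]=\EE[\Phi;\,P\text{ is sealed}]
=\PP(P\text{ is sealed})\,\Cov_{\mu_P}(X_e,\one_B),
\]
where the second equality is Lemma~\ref{lem:wiring}. Multiply \eqref{eq:split} by
$\gamma\leq\tau$, and use \eqref{eq:two-copies} and Lemma~\ref{lem:one-edge}(ii) on
$G_P$. This yields
\begin{equation}\label{eq:comparison}
\Bigl|\Cov_\mu(X_e,X_f)-\sum_{P\text{ geodesic}}\PP(P\text{ is sealed})\,
\Cov_{\mu_P}(X_e,X_f)\Bigr|\leq\tau\,\PP(K\text{ is oversized}).
\end{equation}

Put $\Delta:=\tau p^2\nu s^{d(\ell+1)}\kappa^\ell>0$. By Lemma~\ref{lem:exceptional}
and Proposition~\ref{prop:path}, both $\PP(P\text{ is sealed})$ and $Z_{G_P}$ are
within $s^dd^{O(L)}$ of $1$. So the sum in \eqref{eq:comparison} is within
$\Delta s^dd^{O(L)}$ of $-\Delta$. Since $\nu\geq1$, $\kappa\geq p^2$, and
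$\ell+1\leq L$, we have $\Delta\geq\tau p^{2L}s^{d(\ell+1)}$. By
Lemma~\ref{lem:exceptional}, the right side of \eqref{eq:comparison} is therefore at
most
\[
\tau s^{d(\ell+2)}d^{O(L)}\leq\Delta\,p^{-2L}s^dd^{O(L)}\leq\Delta\,s^dd^{O(L)} .
\]
This proves \eqref{eq:asymptotic}. The relative error $s^dd^{O(L)}$ tends to zero and
does not depend on $q$, $e$, or $f$. Once it is below one, the covariance is strictly
negative.
\end{proof}

\begin{remark}
In \cite{TZ} the asymptotics are stated for the logarithmic correlation, and that
form follows from \eqref{eq:asymptotic}. If a geodesic $P$ is sealed and $B$ occurs,
then all spokes at $v_0$ other than $f$ are closed. Hence
$\mu(B)\leq\PP(P\text{ is not sealed})+s^{d-2}\to0$. It follows that
$\mu(X_f=1)=p+\gamma\mu(B)\to p$ and $|\Cov_\mu(X_e,X_f)|\leq\mu(B)\to0$. By symmetry
$\mu(X_e=1)\to p$ as well. Therefore, uniformly in $q$, $e$, and $f$,
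\[
\log\frac{\mu(X_e=X_f=1)}{\mu(X_e=1)\,\mu(X_f=1)}
=-(1-q)\,\nu\,s^{d(\ell+1)}\kappa^\ell\,(1+o(1)).
\]
\end{remark}

\section*{Statement of AI Use}
The proof and the text of this paper were produced by an AI system.

\end{document}
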